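\documentclass[a4paper, 11pt, reqno]{amsart}
\usepackage{amssymb, amsmath}
\newcommand\trop{\mathbb{T}}
\newcommand\ft{\mathbb{FT}}
\newcommand\fm{\mathfrak{m}}
\newcommand\fn{\mathfrak{n}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{Matrix groups over commutative semirings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the structure theory of tropical matrix groups to all commutative
semirings. The groups of $n\times n$ matrices over idempotent semirings, with
any idempotent matrix as identity element, are shown to be precisely the
subgroups of Cartesian powers of the complex monomial group of degree $n$. The
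same description holds for additively aperiodic semirings, and for groups of
automorphisms of $n$-generated modules over idempotent semirings. Over an
arbitrary commutative semiring, we prove that every group of $n\times n$
matrices embeds, modulo a locally nilpotent normal subgroup, in a product of
groups $GL_n(F)$ over fields. Finitely generated matrix groups satisfy the Tits
alternative, but even for $n=2$ they need not be linear over any commutative ring.
\end{abstract}
\maketitle

\section{Introduction}

The tropical semiring $\trop$ consists of the real numbers and $-\infty$, with
maximum as its addition and ordinary addition as its multiplication; omitting
$-\infty$ leaves the finitary tropical semiring $\ft$. Few matrices over a
semiring of this kind are invertible. There are, however, many idempotent
matrices, and each is the identity element of a maximal subgroup. Throughout
this paper a \emph{matrix group} may have any idempotent as its identity element.

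Izhakian, Johnson and Kambites \cite{IJK} proved that every maximal subgroup of
$M_n(\ft)$ has the form $\mathbb{R}\times\Sigma$ with $\Sigma\leq S_n$. Shitov
\cite{Shitov} showed that the subgroups of $M_n(\trop)$ are, up to isomorphism,
those of $\mathbb{R}\wr S_n$. In particular each has a torsion-free abelian
subgroup of index at most $n!$, as conjectured in \cite{JK}. Aird \cite{Aird} has
since classified the maximal subgroups and Sch\"utzenberger groups over $\trop$
completely. Here we remove the restriction on the coefficients, and study the
subgroups of $M_n(R)$ for every commutative semiring $R$.

Six sections follow this introduction. Section~\ref{sec_prelim} fixes
terminology. In Section~\ref{sec_points} we attach to each idempotent matrix a
set of \emph{points}, on which the maximal subgroup acts with orbits of size at
most $n$. Section~\ref{sec_aperiodic} treats the \emph{aperiodic} semirings, those
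in which $k=k+1$ for some positive integer $k$; they include all idempotent and
all supertropical semirings. We show that a group embeds in $M_n(R)$ for some such
$R$ if and only if it embeds in a Cartesian power of $\mathbb{C}^\times\wr S_n$.
We also obtain the index bound $n!$ for totally ordered coefficients, and a direct
product decomposition of which the theorem of \cite{IJK} is the case $R=\trop$.
Section~\ref{sec_modules} extends the description, for idempotent $R$, to the
automorphism groups of all $n$-generated modules, and so to Sch\"utzenberger groups.

These results suggest that a matrix group over a commutative semiring might always
be linear over a commutative ring. In Section~\ref{sec_example} we refute this with
a three-generator group of $2\times 2$ matrices. Section~\ref{sec_general} contains
our most general theorem, which shows how far linearity can fail. For any
commutative semiring $R$ and any subgroup $G$ of $M_n(R)$, the common kernel of the
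$n$-dimensional representations of $G$ over fields is locally nilpotent, and it is
nilpotent if $G$ is finitely generated. The Tits alternative follows.

The proofs in \cite{Aird,IJK,Shitov} use the uniqueness of minimal generating sets
of tropical polytopes to lift a matrix group to a group of invertible matrices. We
shall see that such a lifting can be impossible even over an idempotent semifield.
For the same reason our results do not follow from the monomial descriptions of
\emph{invertible} matrices over more general semirings due to Dol\v{z}an and Oblak
\cite{DO} and Borger and Jun \cite{BJ}. Other antecedents are Flor's theorem on
groups of non-negative real matrices \cite{Flor}, and the work of Jun, Mincheva and
Tolliver \cite{JMT} on automorphisms of certain modules over idempotent semifields.

Two questions are left open. For arbitrary commutative semirings we give a structure
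theorem, but no exact list of the groups which occur. We also do not know whether
that theorem holds for the automorphism groups of all $n$-generated modules.

\section{Preliminaries}\label{sec_prelim}

A \emph{semiring} is a commutative monoid under addition and a monoid under
multiplication, in which multiplication distributes over addition and $0$ is
absorbing. We permit $0=1$. The letter $R$ always denotes a semiring with commutative
multiplication, and $R^\times$ denotes its group of units. On any semiring we write
\begin{itemize}
\item[] $x\leq y$ if $x+z=y$ for some $z$;
\item[] $x\preceq y$ if $x\leq Ny$ for some positive integer $N$;
\item[] $x\asymp y$ if $x\preceq y$ and $y\preceq x$.
\end{itemize}
The first two relations are preorders compatible with both operations, so the third
is a congruence. On $M_n(R)$ all three may be tested entry by entry.

A semiring is \emph{idempotent} if $x+x=x$ for all $x$. For example,
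$R^\flat=R/{\asymp}$ is always idempotent. A semiring is \emph{aperiodic} if there
is a positive integer $k$ with $kx=(k+1)x$ for all $x$. Idempotent semirings are
aperiodic with $k=1$, and the supertropical semirings of \cite{IR} are aperiodic with
$k=2$. In an aperiodic semiring $\leq$ is a partial order. Indeed, if $y=x+u$ and
$x=y+v$, then $x=x+ku+kv$, and adding $u$ gives $y=x$.

For an abelian group $C$ we identify $C\wr S_n$ with the group of $n\times n$
monomial matrices whose non-zero entries lie in $C$. A group is \emph{residually
monomial of degree $n$} if it embeds in a Cartesian power of
$\mathbb{C}^\times\wr S_n$. The homomorphisms $C\to\mathbb{C}^\times$ separate the
elements of $C$, so any Cartesian product of groups $C\wr S_m$, with $C$ abelian and
$m\leq n$, has this property. A Cartesian power of $S_n$ is locally finite, because a
finitely generated group has only finitely many homomorphisms to $S_n$. Hence a
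finitely generated residually monomial group has an abelian subgroup of finite index.

\section{Idempotents, points and characters}\label{sec_points}

In this section and in Sections~\ref{sec_aperiodic} and~\ref{sec_general}, $G$ is a
subgroup of the multiplicative semigroup $M_n(R)$, with identity element $E$. The set
$A=EM_n(R)E$ is a semiring with identity $E$, and its group of units is the maximal
subgroup $H_E$ containing $G$. If $x,y\in A$ and $x+z=y$, then $x+EzE=y$, so the
relations $\leq$, $\preceq$ and $\asymp$ on $A$ are the restrictions of those on
$M_n(R)$. Let $e_{ii}$ be the $i$th diagonal matrix unit, and put $p_i=Ee_{ii}E$.

\begin{lemma}\label{lem_basic}
Let $x,y\in A$ and $g,h\in G$, and put $p=p_i$ and $q=gpg^{-1}$. Then
\begin{itemize}
\item[(i)] $p_1+\cdots+p_n=E$;
\item[(ii)] $pxp=x_{ii}\,p$;
\item[(iii)] $pxp\,y\,q=p\,y\,q(gxg^{-1})q$;
\item[(iv)] $(xg)_{ii}(yh)_{ii}=(zgh)_{ii}$, where $z=x\,g(py)g^{-1}$.
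\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is clear, and (ii) follows from $e_{ii}xe_{ii}=x_{ii}e_{ii}$. By (ii), both
sides of (iii) equal $x_{ii}\,pyq$. For (iv), note that $zgh=(xg)e_{ii}(yh)$.
\end{proof}

Let
$$L=\{x\in A: x\preceq E\}.$$
This is a subsemiring of $A$ which contains each $p_i$ and is invariant under
conjugation by $G$. A \emph{face} is an additive submonoid of $L$ which is downward
closed under $\leq$, and hence under $\preceq$. Every face is a two-sided ideal of
$L$, since $xy\preceq x$ and $yx\preceq x$ for $y\in L$. A face is proper exactly when
it omits $E$. We call a maximal proper face a \emph{point}. By Zorn's lemma, a face
which is contained in no point must contain $E$.

\begin{lemma}\label{lem_prime}
Let $\fm$ be a point and $x,y\in L$. Then $xy\in\fm$ if and only if $x\in\fm$ or
$y\in\fm$.
\end{lemma}

\begin{proof}
One direction holds because $\fm$ is an ideal. If $x,y\notin\fm$, then maximality
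gives $E\preceq x+u$ and $E\preceq y+v$ for some $u,v\in\fm$. Multiplying, we get
$E\preceq xy+w$ with $w\in\fm$, so $xy\notin\fm$.
\end{proof}

The group $G$ permutes the points by conjugation.

\begin{lemma}\label{lem_orbits}
\begin{itemize}
\item[(i)] Every orbit of $G$ contains at most $n$ points.
\item[(ii)] If any two elements of $R$ are comparable under $\preceq$, then there are
at most $n$ points altogether.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem_basic}(i), every point omits some $p_i$. It therefore suffices to
show, in each case, that two of the points in question which omit the same $p=p_i$
are equal.

(i) Suppose that $p$ lies in neither $\fm$ nor $g^{-1}\fm g$. Then $p$ and
$q=gpg^{-1}$ both lie outside $\fm$. Let $x\in L$. Lemma~\ref{lem_basic}(iii) with
$y=E$, together with Lemma~\ref{lem_prime}, shows that $x\in\fm$ if and only if
$gxg^{-1}\in\fm$. Thus $\fm=g^{-1}\fm g$.

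(ii) If $\fm$ and $\fn$ are distinct points, then $E\leq x+y$ for some $x\in\fm$ and
$y\in\fn$. By symmetry we may assume that $x_{ii}\preceq y_{ii}$. Then
$p^2\leq x_{ii}p+y_{ii}p\preceq pyp\in\fn$, so $p\in\fn$.
\end{proof}

\begin{lemma}\label{lem_character}
Let $\fm$ be a point, with stabiliser $H\leq G$. There is a homomorphism $\chi$ from
$H$ to an abelian group $C$ such that, whenever $\chi(g)=1$, some $c\notin\fm$
satisfies $c\leq E$ and $c\leq g$.
\end{lemma}

\begin{proof}
The set $T=\{x\in A: x\leq E,\ x\notin\fm\}$ is a monoid by Lemma~\ref{lem_prime},
and is invariant under conjugation by $H$. Choose $i$ with $p=p_i\in T$. By
Lemma~\ref{lem_basic}(iv), the sets
$$\Omega=\{(xg)_{ii}: x\in T,\ g\in H\},\qquad \Omega_1=\{x_{ii}: x\in T\}$$
are closed under multiplication. Identify $r,s\in\Omega$ if $ru=sv$ for some
$u,v\in\Omega_1$. This is a congruence, and the quotient $C$ is a commutative monoid in
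which every element of $\Omega_1$ represents the identity.

Taking $y=E$ and $h=g^{-1}$ in Lemma~\ref{lem_basic}(iv), we see that the class of
$(xg)_{ii}$ is inverse to the class of $(g^{-1})_{ii}$. Thus $C$ is a group, and the
class of $(xg)_{ii}$ depends only on $g$. Call this class $\chi(g)$. By
Lemma~\ref{lem_basic}(iv) again, $\chi$ is a homomorphism.

If $\chi(g)=1$, then $g_{ii}x_{ii}=y_{ii}$ for some $x,y\in T$. The element $c=pyp$
lies in $T$, and Lemma~\ref{lem_basic}(ii) gives $c=pgpxp\leq g$.
\end{proof}

\begin{proposition}\label{prop_induced}
There are abelian groups $C_O$, one for each orbit $O$ of points, and a homomorphism
$$\Phi:G\to\prod_O C_O\wr\Sym(O)$$
with the following property. If $g\in\ker\Phi$, then for every point $\fn$ some
$c\notin\fn$ satisfies $c\leq E$ and $c\leq g$.
\end{proposition}

\begin{proof}
For each orbit $O$ choose $\fm\in O$, and let $\chi$ and $C_O$ be given by
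Lemma~\ref{lem_character}. For $\fn\in O$ choose $t_\fn\in G$ with
$t_\fn\fm t_\fn^{-1}=\fn$. The $O$-component of $\Phi$ is the representation induced
from $\chi$. It sends $g$ to the monomial matrix with entry
$\chi(t_{g\fn g^{-1}}^{-1}\,g\,t_\fn)$ in position $(g\fn g^{-1},\fn)$. If
$g\in\ker\Phi$, then $t_\fn^{-1}gt_\fn\in\ker\chi$. Apply Lemma~\ref{lem_character} to
this element, and conjugate the resulting $c$ by $t_\fn$.
\end{proof}

\section{Subgroups over an aperiodic semiring}\label{sec_aperiodic}

\begin{lemma}\label{lem_injective}
If $R$ is aperiodic, then $\Phi$ is injective.
\end{lemma}

\begin{proof}
Let $g\in\ker\Phi$. By Proposition~\ref{prop_induced}, the face
$\{x\in L: x\preceq g\}$ is contained in no point, so $E\preceq g$. Likewise
$E\preceq g^{-1}$. Hence $g\asymp E$, and both $g$ and $g^{-1}$ lie in $L$. (If $R$ is
idempotent, this already gives $g=E$.)

Suppose that $k=k+1$ in $R$, and let $Z=\{z\in A: E+z=E\}$. Since $\leq$ is a partial
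order, $Z$ is a face. It contains every $z$ with $kz\leq E$. For $x,y\in L$ write
$x\equiv y$ if $x+z=y+z'$ for some $z,z'\in Z$. This is a congruence on $L$.

If $a+b=E$, then
$$E=b+ab+\cdots+a^{k-1}b+a^k\geq k\,a^kb.$$
Together with the left-right dual calculation, this shows that
\begin{equation}\label{eq_Z}
a+b=E\quad\Longrightarrow\quad a^kb\in Z\ \text{ and }\ ba^k\in Z.
\end{equation}
In particular, if $a\leq E$ and $w\leq a^k$, then $w=aw+bw\equiv aw$.

Let $\fm$ be a point, take $c\notin\fm$ with $c\leq E$ and $c\leq g$, and put
$d=g^{-1}c$. Then $d\leq E$, and $d\notin\fm$ because $gd=c$. The element
$u_\fm=c^kd^k$ lies outside $\fm$, and lies below each of $E$, $c^k$ and $d^k$. Therefore
\begin{equation}\label{eq_fix}
gw\equiv gdw=cw\equiv w\qquad\text{for all } w\leq u_\fm.
\end{equation}

The face generated by all the elements $u_\fm^k$ is contained in no point. So there are
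finitely many of the $u_\fm$, say $u_1,\dots,u_r$, with
$E\preceq u_1^k+\cdots+u_r^k$. Choose $v_j$ with $u_j+v_j=E$, and put
$w_j=v_1\cdots v_{j-1}u_j$ and $v=v_1\cdots v_r$. Then $w_j\leq u_j$ and
$$E=w_1+\cdots+w_r+v.$$
Moreover $v\preceq\sum_j u_j^kv\leq\sum_j u_j^kv_j$, so $v\in Z$ by \eqref{eq_Z}. Now
\eqref{eq_fix} gives
$$g\equiv\sum_j gw_j\equiv\sum_j w_j\equiv E.$$
Thus $g+z=E$ for some $z\in Z$. But $g^{-1}z\in Z$, so $g+z=g(E+g^{-1}z)=g$. Hence $g=E$.
\end{proof}

\begin{theorem}\label{thm_aperiodic}
Let $R$ be an aperiodic commutative semiring, and $G$ a subgroup of $M_n(R)$.
\begin{itemize}
\item[(i)] $G$ is residually monomial of degree $n$.
\item[(ii)] If any two elements of $R$ are comparable under $\preceq$, then $G$ embeds
in $C\wr S_n$ for some abelian group $C$. In particular, $G$ has an abelian normal
subgroup of index at most $n!$.
\end{itemize}
\end{theorem}

\begin{proof}
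Part (i) follows from Lemmas~\ref{lem_orbits}(i) and~\ref{lem_injective}. In case (ii)
the orbit sizes sum to at most $n$, so the codomain of $\Phi$ embeds block diagonally
in $C\wr S_n$, where $C=\prod_O C_O$.
\end{proof}

Part (ii) applies to every totally ordered idempotent semiring, and to every
supertropical semiring. Part (i) has a converse.

\begin{corollary}\label{cor_exact}
For a group $G$ and a positive integer $n$, the following are equivalent:
\begin{itemize}
\item[(i)] $G$ embeds in $M_n(R)$ for some idempotent commutative semiring $R$;
\item[(ii)] $G$ embeds in $M_n(R)$ for some aperiodic commutative semiring $R$;
\item[(iii)] $G$ is residually monomial of degree $n$.
\end{itemize}
\end{corollary}

\begin{proof}
Only the implication from (iii) to (i) remains. The finite subsets of
$\mathbb{C}^\times$ form an idempotent semiring $P$ under union and elementwise product,
and $\mathbb{C}^\times\wr S_n$ embeds in $M_n(P)$. Finally
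$M_n(P)^X\cong M_n(P^X)$ for every set $X$.
\end{proof}

The Cartesian powers are needed even for semifields. Let $X$ be infinite, and let $R$
be $\ft^X$ with a zero adjoined. Then $M_n(R)$ contains $M_n(\ft)^X$. It therefore
contains $S_n^X$, since permuting the rows of the tropical matrix with $0$ on the
diagonal and $-1$ elsewhere gives a copy of $S_n$. For $n\geq 3$ the group $S_n^X$ has
no abelian subgroup of finite index. So it does not embed in the group of units of
$M_n(R)$, which is $R^\times\wr S_n$ by \cite{DO}.

Aperiodicity is also the natural limit of the theorem. If $R$ is not aperiodic, then
the subsemiring generated by $1$ maps onto a finite prime field $F$. The group $GL_3(F)$
is not soluble, and so is not residually monomial of degree $3$. Thus the aperiodic
semirings form the largest class closed under subsemirings and quotients for which
Theorem~\ref{thm_aperiodic}(i) holds for all $n$.

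We turn to the analogue of a finitary matrix. An element $e\in R$ is \emph{cancellable}
if $re=se$ implies $r=s$. If $R$ is idempotent, it follows that $re\leq se$ implies
$r\leq s$.

\begin{theorem}\label{thm_finitary}
Let $R$ be an idempotent commutative semiring, and let $E\in M_n(R)$ be an idempotent
whose entries are all cancellable. Then $R^\times E$ is a central subgroup of $H_E$
isomorphic to $R^\times$. Writing $\Sigma=H_E/R^\times E$, we have:
\begin{itemize}
\item[(i)] $\Sigma$ embeds in a Cartesian power of $S_n$, and in $S_n$ itself if $R$ is
totally ordered by $\leq$;
\item[(ii)] if $R^\times$ is uniquely divisible, then $H_E\cong R^\times\times\Sigma$.
\end{itemize}
\end{theorem}

\begin{proof}
The first assertion is immediate from cancellability.

(i) By Lemma~\ref{lem_orbits}, it is enough to show that an element $g\in H_E$ which
fixes every point lies in $R^\times E$. Put $\lambda=\sum_i g_{ii}$ and
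$\mu=\sum_i(g^{-1})_{ii}$. Given a point $\fm$, choose $p=p_i\notin\fm$. Then
$p\,gpg^{-1}\notin\fm$, and
$$p\,gpg^{-1}=g_{ii}\,pg^{-1}\leq\lambda g^{-1}.$$
So the face $\{x\in L: x\leq\lambda g^{-1}\}$ is contained in no point, and therefore
contains $E$. Hence $g\leq\lambda E$, and similarly $g^{-1}\leq\mu E$. Multiplying these
gives $E\leq\lambda\mu E$, so $1\leq\lambda\mu$. On the other hand,
$$g_{ii}E_{ij}(g^{-1})_{jj}\leq(gEg^{-1})_{ij}=E_{ij}$$
for all $i$ and $j$. Cancelling $E_{ij}$ and summing gives $\lambda\mu\leq 1$. Thus
$\lambda\mu=1$, and $\lambda E=\lambda g^{-1}g\leq\lambda\mu g=g$. So $g=\lambda E$.

(ii) Identify $R^\times E$ with $R^\times$. For $g\in H_E$ we have $g^{n!}\in R^\times$
by (i); let $\theta(g)$ be its unique $n!$th root in $R^\times$. Any two elements of
$H_E$ lie in a subgroup $H$ which contains $R^\times$ with finite index, say $m$. As
$R^\times$ is central, the transfer $H\to R^\times$ is the map $g\mapsto g^m$, and
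$\theta(g)$ is the unique $m$th root of $g^m$ in $R^\times$. Hence $\theta$ is a
homomorphism. It retracts $H_E$ onto the central subgroup $R^\times$, which is
therefore a direct factor.
\end{proof}

Take $R=\trop$ and $E\in M_n(\ft)$. Every $g=EgE$ in $H_E$ then has real entries, so
$H_E$ is a maximal subgroup of $M_n(\ft)$. Theorem~\ref{thm_finitary} gives
$H_E\cong\mathbb{R}\times\Sigma$ with $\Sigma\leq S_n$, which is the main result of
\cite{IJK}.

\section{A reduction from modules to matrices}\label{sec_modules}

The group $H_E$ is the automorphism group of the projective module $ER^n$. In this
section we show that, for idempotent $R$, projectivity is unnecessary.

Let $R$ be idempotent. Write $R^\downarrow$ for the set of non-empty subsets of $R$ which
are downward closed and upward directed, and $R^\uparrow$ for the set of non-empty
subsets which are upward closed and downward directed. We add and multiply such sets
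elementwise, and then take the downward or upward closure respectively. The operations of
$R$ are monotone, so by directedness the different occurrences of a variable in a term may
be evaluated at a common element. Hence $R^\downarrow$ and $R^\uparrow$ satisfy all the
identities of $R$, and so are idempotent commutative semirings. The order $\leq$ on
$R^\downarrow$ is inclusion.

For a non-empty upward directed set $X\subseteq M_n(R)$, let $\sup X\in M_n(R^\downarrow)$
have as its $(i,j)$ entry the downward closure of $\{x_{ij}:x\in X\}$. Dually, define
$\inf X\in M_n(R^\uparrow)$ when $X$ is downward directed. Directedness gives
$$\sup X\,\sup Y=\sup XY,\qquad \inf X\,\inf Y=\inf XY.$$

\begin{theorem}\label{thm_reduction}
Let $R$ be an idempotent commutative semiring, $B$ a subsemiring of $M_n(R)$, and
$\phi:B\to B'$ a surjective homomorphism of semirings. Then every multiplicative subgroup
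$G$ of $B'$ embeds in $M_n\bigl((R^\downarrow)^\uparrow\bigr)$, and so is residually
monomial of degree $n$.
\end{theorem}

\begin{proof}
Let $e$ be the identity of $G$. Each fibre $\phi^{-1}(g)$ is closed under addition, and so
is upward directed. Put $s(g)=\sup\phi^{-1}(g)$. Then $s(g)s(h)\leq s(gh)$. Now let
$$X_g=\{s(g_1)\cdots s(g_r): r\geq1,\ g_1,\dots,g_r\in G,\ g_1\cdots g_r=g\}.$$
If $u\in X_g$, then $u\leq s(g)$, while $u\,s(e)\leq u$ and $s(e)\,u\leq u$. For
$u,v\in X_g$, it follows that the element $u\,s(g^{-1})\,v$ of $X_g$ lies below both $u$
and $v$. So $X_g$ is downward directed, and we may put $t(g)=\inf X_g$.

We have $X_gX_h\subseteq X_{gh}$, and each $w\in X_{gh}$ lies above the element
$w\,s(h^{-1})\,s(h)$ of $X_gX_h$. Hence $t(g)t(h)=t(gh)$.

Suppose that $t(g)=t(e)$. Each entry of $s(e)$ then lies above the corresponding entry of
some member of $X_g$. By directedness, a single member $s(g_1)\cdots s(g_r)$ of $X_g$ lies
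below $s(e)$. Choose $b_j\in\phi^{-1}(g_j)$, and put $b=b_1\cdots b_r$. Each entry of $b$
belongs to the corresponding entry of $s(e)$, so $b\leq b'$ for some $b'\in\phi^{-1}(e)$.
Applying $\phi$ gives $g\leq e$. Since also $t(g^{-1})=t(e)$, we have $g^{-1}\leq e$, and
so $e\leq g$. Thus $g=e$, and $t$ is injective. The last assertion follows from
Theorem~\ref{thm_aperiodic}.
\end{proof}

\begin{corollary}
Let $R$ be an idempotent commutative semiring. The automorphism group of every
$n$-generated $R$-module, and every Sch\"utzenberger group of $M_n(R)$, is residually
monomial of degree $n$.
\end{corollary}

\begin{proof}
Let $V$ be a quotient module of $R^n$. The matrices which induce endomorphisms of $V$ form
a subsemiring of $M_n(R)$. Since $R^n$ is free, this subsemiring maps onto the
endomorphism semiring of $V$, and Theorem~\ref{thm_reduction} applies. The
Sch\"utzenberger group of the $\mathcal{H}$-class of a matrix $x$ acts faithfully, by left
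multiplication, on the $n$-generated module $xR^n$.
\end{proof}

\section{A non-linear matrix group}\label{sec_example}

A residually monomial group of degree $n$ embeds in $GL_n(K)$ for a commutative ring $K$.
We show that matrix groups over general commutative semirings need not do so, even if the
degree is allowed to increase. The groups we use are variants of P.~Hall's
centre-by-metabelian groups \cite{Hall}.

Let $K$ be a commutative ring. For additive subgroups $V$ and $V'$ of $K$, let $VV'$ be the
additive subgroup generated by the products. Consider the triples $(V,W,a)$ in which
$W\subseteq V$ are additive subgroups of $K$ and $a\in V$. They form a commutative semiring
under componentwise addition and the multiplication
$$(V,W,a)(V',W',a')=(VV',\ VW'+WV',\ aa'),$$
with identity $(\mathbb{Z}1,0,1)$. Identify $(V,W,a)$ with $(V,W,a+w)$ for all $w\in W$.
This is a congruence, because $wa'\in WV'$. Denote the quotient by $R(K)$.

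\begin{lemma}\label{lem_section}
Let $\mathcal{V}$ be a unital subring of $M_n(K)$, and $\mathcal{W}$ an ideal of
$\mathcal{V}$. Suppose that they consist of all matrices whose $(i,j)$ entries lie in given
additive subgroups $V_{ij}$ and $W_{ij}$ respectively. Then the multiplicative semigroup of
$\mathcal{V}/\mathcal{W}$ embeds in $M_n(R(K))$.
\end{lemma}

\begin{proof}
Send $a\in\mathcal{V}$ to the matrix with entries $(V_{ij},W_{ij},a_{ij})$. Since
$1\in V_{ii}$ for all $i$, we have
$$\sum_j V_{ij}V_{jl}=V_{il},\qquad \sum_j(V_{ij}W_{jl}+W_{ij}V_{jl})=W_{il}.$$
So the map is multiplicative. Two elements have the same image exactly when their
difference lies in $\mathcal{W}$.
\end{proof}

\begin{theorem}\label{thm_example}
There is a commutative semiring $R$ such that every countable abelian group embeds in a
three-generator subgroup of $M_2(R)$. In particular, $M_2(R)$ has a three-generator subgroup
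which is not residually finite, and which does not embed in $GL_m(K')$ for any $m$ and any
commutative ring $K'$.
\end{theorem}

\begin{proof}
Let $P=\mathbb{Z}[t,t^{-1}]$, let $K=P[s]$, and let $R=R(K)$. Every countable abelian group
is isomorphic to $P/W$ for some additive subgroup $W$ of $P$. The sets
$$\mathcal{V}=\begin{pmatrix}\mathbb{Z}+s^2K&sK\\ sK&K\end{pmatrix},\qquad
\mathcal{W}=\begin{pmatrix}s^2W+s^3K&s^2K\\ s^2K&sK\end{pmatrix}$$
satisfy the hypotheses of Lemma~\ref{lem_section}. Consider the group generated in
$\mathcal{V}/\mathcal{W}$ by the units
$$\alpha=\begin{pmatrix}1&s\\0&1\end{pmatrix},\qquad
\beta=\begin{pmatrix}1&0\\s&1\end{pmatrix},\qquad
\delta=\begin{pmatrix}1&0\\0&t\end{pmatrix}.$$
For $j\in\mathbb{Z}$ and $\beta_j=\delta^j\beta\delta^{-j}$, we have
$$\alpha\beta_j\alpha^{-1}\beta_j^{-1}
=\begin{pmatrix}1+s^2t^j+s^4t^{2j}&-s^3t^j\\ s^3t^{2j}&1-s^2t^j\end{pmatrix}
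\equiv\begin{pmatrix}1+s^2t^j&0\\0&1\end{pmatrix}\pmod{\mathcal{W}}.$$
These commutators generate a copy of $P/W$. If $P/W\cong\mathbb{Q}$, the group is not
residually finite. A finitely generated subgroup of $GL_m(K')$ is residually finite,
because finitely generated commutative rings are.
\end{proof}

\section{Subgroups over an arbitrary commutative semiring}\label{sec_general}

We return to the notation of Section~\ref{sec_points}, with no hypothesis on the
commutative semiring $R$. Write $\rad\Delta$ for the intersection of the prime ideals of a
ring $\Delta$, and write
$$s_{2n}=\sum_{\sigma\in S_{2n}}\operatorname{sgn}(\sigma)\,x_{\sigma(1)}\cdots x_{\sigma(2n)}$$
for the standard polynomial. We need the following results from ring theory. Parts
(i)--(iii) may be found in \cite{Rowen}, and part (iv) is proved in \cite{Braun}.

\begin{theorem}\label{thm_rings}
\begin{itemize}
\item[(i)] \textup{(Amitsur--Levitzki)} The $n\times n$ matrices over a commutative ring
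satisfy $s_{2n}=0$.
\item[(ii)] \textup{(Posner)} A prime ring satisfying $s_{2n}=0$ embeds in $M_d(F)$, for some
$d$ and some algebraically closed field $F$, in such a way that it spans $M_d(F)$ over $F$.
\item[(iii)] For every ring $\Delta$, the ideal $\rad\Delta$ is locally nilpotent. Every nil
subring of a matrix ring over a field is nilpotent.
\item[(iv)] \textup{(Braun)} Every nil ideal of a finitely generated ring satisfying
$s_{2n}=0$ is nilpotent.
\end{itemize}
\end{theorem}

Part (i) says that the sum of the even terms of $s_{2n}$ equals the sum of the odd terms,
taken without signs. In this form it holds for generic matrices over a polynomial semiring
with coefficients in $\mathbb{N}$, and therefore holds in $M_n(R)$.

Let $\Lambda$ be the ring of differences of $L$. Two elements $x,y\in L$ have the same image
in $\Lambda$ exactly when $x+z=y+z$ for some $z\in L$. By multilinearity, $\Lambda$ satisfies
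$s_{2n}=0$. Define
$$G_1=\{g\in G: g\asymp E\},\qquad G_0=\ker(G_1\to\Lambda^\times).$$
The subgroup $G_1$ is the kernel of the natural map $G\to M_n(R^\flat)$, so
Theorem~\ref{thm_aperiodic} shows that
\begin{equation}\label{eq_top}
G/G_1\text{ is residually monomial of degree } n.
\end{equation}
We shall prove that $G_0$ is central in $G_1$, and then control $G_1/G_0$ through the
representations of $\Lambda$.

For $x,y\in A$, write $x\sim y$ if $x\asymp y$ and $x+z=y+z$ for some $z\preceq x$. This is
a congruence on the semiring $A$; it is the separative congruence of Hewitt and Zuckerman
\cite{HZ} on the additive semigroup. Observe that $G_0=\{g\in G: g\sim E\}$.

\begin{lemma}\label{lem_cancel}
Let $a,a',b\in A$ satisfy $a+b=E$, $a\preceq b$ and $a\sim a'$. Then $a'+b=E$.
\end{lemma}

\begin{proof}
Take $z\preceq a$ with $a+z=a'+z$, and choose $N$ with $z\leq Na$, $z\leq Na'$ and
$a\leq Nb$. Then
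\begin{equation}\label{eq_swap}
a+Na=a'+Na,\qquad a+Na'=a'+Na'.
\end{equation}
For $l\geq 2N$ it follows that $la=Na+(l-N)a'=la'$.

Put $m=N^2+2N$. The additive map $x\mapsto ax+xb$ fixes $E$, and left multiplication by $a$
commutes with right multiplication by $b$. Applying this map $m$ times gives $E=w+r$, where
$$w=a^m+b^m,\qquad r=\sum_{j=1}^{m-1}\binom{m}{j}a^jb^{m-j}.$$
Every coefficient in $r$ is at least $m\geq 2N$, so $a'r=ar$, and hence $(a'+b)r=r$. Since
$a,b\leq E$ and $a\leq Nb$, we also have
$$r\geq m\,a^{m-1}b+m\,ab^{m-1}\geq Na^m+Nab^{m-1}\geq Naw.$$
So \eqref{eq_swap} gives $a'w+r=aw+r$. Therefore
$$a'+b=(a'+b)(w+r)=a'w+bw+r=aw+bw+r=E.\qedhere$$
\end{proof}

\begin{lemma}\label{lem_central}
The subgroup $G_0$ is central in $G_1$.
\end{lemma}

\begin{proof}
Let $g\in G_0$ and $h\in G_1$. By Lemma~\ref{lem_basic}(i),
$$gh=\sum_{i,j,k,l}p_i\,g\,p_j\,h\,p_k\,p_l,\qquad
hg=\sum_{i,j,k,l}p_i\,p_j\,h\,p_k\,g\,p_l.$$
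Corresponding terms are $\sim$-related, because $g\sim E$. When $i=j=k=l$ they are equal,
both being $g_{ii}h_{ii}E_{ii}\,p_i$. Let $v$ be the sum of these $n$ common terms. Then
$gh=u+v$ and $hg=u'+v$ with $u\sim u'$.

Since $g\asymp E\asymp h$, we have $v\asymp\sum_i p_i^4$. Each term in the expansion of
$E=(p_1+\cdots+p_n)^{3n+1}$ contains some $p_i$ at least four times, and so lies below
$p_i^4$. Hence $u\leq gh\preceq E\preceq v$. Now apply Lemma~\ref{lem_cancel} with
$a=(gh)^{-1}u$, $a'=(gh)^{-1}u'$ and $b=(gh)^{-1}v$. It gives $(gh)^{-1}hg=E$.
\end{proof}

By an \emph{irreducible representation} of $L$ we mean a semiring homomorphism
$\pi:L\to M_d(F)$, with $d\geq1$ and $F$ algebraically closed, whose image spans $M_d(F)$. Two
such are \emph{equivalent} if they are conjugate under $GL_d(F)$. The group $G$ acts on them by
$\pi^g(x)=\pi(gxg^{-1})$. The next two lemmas are the analogues of Lemmas~\ref{lem_orbits}
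and~\ref{lem_character}, and follow the pattern of Clifford theory \cite{Clifford}.

\begin{lemma}\label{lem_inertia}
Let $\pi:L\to M_d(F)$ be irreducible, and let $H$ be the subgroup of those $g\in G$ for which
$\pi^g$ is equivalent to $\pi$. Then each $\pi(p_i)$ has rank at most $1$, and
$d\,[G:H]\leq n$.
\end{lemma}

\begin{proof}
Let $p=p_i$. By Lemma~\ref{lem_basic}(ii), $pxpyp=pypxp$ for all $x,y\in L$. By linearity,
$$\pi(p)X\pi(p)Y\pi(p)=\pi(p)Y\pi(p)X\pi(p)\qquad\text{for all } X,Y\in M_d(F).$$
If $\pi(p)$ has rank $r\geq 1$, write $\pi(p)=PQ$, where $P$ is $d\times r$ and $Q$ is
$r\times d$. Cancelling $P$ on the left and $Q$ on the right shows that the matrices $QXP$
commute with one another. They exhaust $M_r(F)$, so $r=1$. In particular,
\begin{equation}\label{eq_rankone}
\pi(p)X\pi(p)=\tr(\pi(p)X)\,\pi(p)\qquad\text{for all } X\in M_d(F).
\end{equation}
The matrices $\pi(p_i)$ sum to the identity, so at least $d$ of them are non-zero.

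Suppose that $\pi(p)\neq0$ and $\pi^g(p)\neq0$, and put $q=gpg^{-1}$. By irreducibility, some
$y\in L$ has $\pi(pyq)\neq0$. Apply $\pi$ to Lemma~\ref{lem_basic}(iii), and use
\eqref{eq_rankone} for both $\pi$ and $\pi^g$. We obtain
$$\tr\bigl(\pi(p)\pi(x)\bigr)=\tr\bigl(\pi^g(p)\pi^g(x)\bigr)\qquad\text{for all }x\in L.$$
Extend $\pi$ and $\pi^g$ to surjections from the monoid algebra $F[L]$ onto $M_d(F)$. As
$M_d(F)$ is simple, the kernel of each is the largest ideal on which the non-zero functional
just displayed vanishes. So the kernels coincide, and $\pi^g$ is equivalent to $\pi$ by the
Skolem--Noether theorem.

All of this applies equally to each $\pi^h$ with $h\in G$. Thus the sets
$\{i:\pi^h(p_i)\neq0\}$ have at least $d$ elements, and are disjoint for inequivalent
representations. There are $[G:H]$ equivalence classes, so $d\,[G:H]\leq n$.
\end{proof}

\begin{lemma}\label{lem_extend}
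With $\pi$ and $H$ as in Lemma~\ref{lem_inertia}, we have $G_1\leq H$, and there is a
homomorphism $\rho:H\to GL_d(F)$ which agrees with $\pi$ on $G_1$.
\end{lemma}

\begin{proof}
Let $\widetilde H$ be the group of pairs $(g,X)\in H\times GL_d(F)$ such that
$\pi(gxg^{-1})=X\pi(x)X^{-1}$ for all $x\in L$. Every $g\in H$ occurs in such a pair, with $X$
unique up to a scalar. If $g\in G_1$, then $g$ is a unit of $L$, so $g\in H$ and we may take
$X=\pi(g)$.

Fix $p=p_i$ with $\pi(p)\neq0$, and write $\tau(X)=\tr(\pi(p)X)$. By \eqref{eq_rankone},
$\tau(X\pi(p)Y)=\tau(X)\tau(Y)$. Call $x\in L$ \emph{admissible} for $(g,X)\in\widetilde H$ if
$\tau(\pi(x)X)\neq0$. By irreducibility, every pair has an admissible element. Suppose that $x$
is admissible for $(g,X)$ and $y$ is admissible for $(h,Y)$, and put $z=x\,g(py)g^{-1}\in L$.
Then $\pi(z)XY=\pi(x)X\,\pi(p)\,\pi(y)Y$. Together with Lemma~\ref{lem_basic}(iv), this gives
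\begin{equation}\label{eq_mult}
(zgh)_{ii}=(xg)_{ii}(yh)_{ii},\qquad \tau(\pi(z)XY)=\tau(\pi(x)X)\,\tau(\pi(y)Y).
\end{equation}
In particular, $z$ is admissible for $(gh,XY)$.

Let $\Omega\subseteq R$ consist of all $(xg)_{ii}$ with $x$ admissible for some pair $(g,X)$.
Let $\Omega_1$ consist of all $x_{ii}$ with $x$ admissible for $(E,I_d)$. By \eqref{eq_mult},
these are multiplicative semigroups, and for every $s\in\Omega$ there is $s'\in\Omega$ with
$ss'\in\Omega_1$. Hence the group of fractions of $\Omega_1$ embeds in that of $\Omega$: if
$u,v\in\Omega_1$ and $us=vs$, then $u(ss')=v(ss')$.

The map $x_{ii}\mapsto\tau(\pi(x))$ from $\Omega_1$ to $F^\times$ is well defined, because
$x_{ii}$ determines $pxp$, and $\pi(pxp)=\tau(\pi(x))\pi(p)$. It is multiplicative by
\eqref{eq_mult}. Since $F^\times$ is divisible, it extends to a homomorphism
$\psi:\Omega\to F^\times$. For $x$ admissible for $(g,X)$, put
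$$\theta(g,X;x)=\frac{\psi\bigl((xg)_{ii}\bigr)}{\tau(\pi(x)X)}.$$
Then $\theta(E,I_d;x)=1$ whenever it is defined, and \eqref{eq_mult} gives
$$\theta(g,X;x)\,\theta(h,Y;y)=\theta(gh,XY;z).$$
Taking $(h,Y)=(g,X)^{-1}$ and fixing $y$, we see that $\theta(g,X;x)$ does not depend on $x$.
So $\theta$ defines a homomorphism $\widetilde H\to F^\times$, and clearly
$\theta(g,\lambda X)=\lambda^{-1}\theta(g,X)$ for $\lambda\in F^\times$. Hence
$$\rho(g)=\theta(g,X)\,X$$
is a well-defined homomorphism $H\to GL_d(F)$. Finally, if $g\in G_1$ and $x$ is admissible for
$(g,\pi(g))$, then $xg\in L$ and $\theta(g,\pi(g);x)=\theta(E,I_d;xg)=1$. Thus $\rho(g)=\pi(g)$.
\end{proof}

We can now prove the main theorem. Recall that if $J$ is a nilpotent subring of a ring, then
$1+J$ is a nilpotent group.

\begin{theorem}\label{thm_main}
Let $R$ be any commutative semiring, and $G$ a subgroup of $M_n(R)$. Let $U$ be the intersection
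of the kernels of all homomorphisms $G\to GL_n(F)$, where $F$ ranges over all fields.
\begin{itemize}
\item[(i)] $U$ is locally nilpotent, and $G/U$ embeds in a Cartesian product of groups $GL_n(F)$.
\item[(ii)] If $G$ is finitely generated, then $U$ is nilpotent, and $G/U$ embeds in a product of
finitely many groups $GL_n(F)$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) The assertion about $G/U$ is immediate from the definition. By \eqref{eq_top}, we have
$U\leq G_1$. Let $\pi$ be an irreducible representation of $L$, and let $\rho$ be given by
Lemma~\ref{lem_extend}. The representation of $G$ induced from $\rho$ has degree at most $n$, by
Lemma~\ref{lem_inertia}. It is therefore trivial on $U$. Its restriction to $H$ contains $\rho$,
so $\pi(u)=\rho(u)=I_d$ for all $u\in U$.

By Theorem~\ref{thm_rings}(ii), every prime ideal of $\Lambda$ is the kernel of a homomorphism
induced by an irreducible representation of $L$. So the image of $U$ in $\Lambda$ lies in
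$1+\rad\Lambda$, which is a locally nilpotent group by Theorem~\ref{thm_rings}(iii). The kernel
$U\cap G_0$ is central in $U$ by Lemma~\ref{lem_central}. Hence $U$ is locally nilpotent.

(ii) By (i) and finite generation, $G/U$ embeds in $GL_n(K)$ for a finitely generated subring $K$
of a product of fields. The ring $K$ is reduced and Noetherian, so it embeds in a finite product
of fields.

It remains to show that $U$ is nilpotent. By \eqref{eq_top}, there is a subgroup $D$ of finite
index in $G$ such that $G_1\leq D$ and $\Gamma=D/G_1$ is abelian. Note that $D$ is finitely
generated. For $\gamma=gG_1\in\Gamma$, put
$$L_\gamma=\{x\in A:x\preceq g\}=Lg=gL,$$
and let $\Lambda_\gamma$ be the group of differences of the additive monoid $L_\gamma$. Since
$L_\gamma L_\delta\subseteq L_{\gamma\delta}$, the direct sum
$\Delta=\bigoplus_{\gamma\in\Gamma}\Lambda_\gamma$ is a graded ring, with identity component
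$\Lambda$. As $\Gamma$ is abelian, all rearrangements of a product of homogeneous elements have
the same degree. So the remark after Theorem~\ref{thm_rings} and multilinearity show that
$\Delta$ satisfies $s_{2n}=0$.

Sending $g\in D$ to its class $[g]\in\Lambda_{gG_1}$ defines a homomorphism $D\to\Delta^\times$.
We have $\Lambda_{gG_1}=\Lambda[g]=[g]\Lambda$, so conjugation by $[g]$ preserves $\Lambda$, and
hence preserves $\mathcal{N}=\rad\Lambda$. It follows that $\mathcal{N}\Delta=\Delta\mathcal{N}$.
In any prime quotient of $\Delta$, the image of $\mathcal{N}$ is nilpotent, by
Theorem~\ref{thm_rings}(ii) and (iii). The image of the ideal $\mathcal{N}\Delta$ is then also
nilpotent, and so is zero. Thus $\mathcal{N}\subseteq\rad\Delta$.

Let $\Delta_0$ be the subring generated by the image of $D$. It is finitely generated, so its nil
ideal $J=\Delta_0\cap\rad\Delta$ is nilpotent by Theorem~\ref{thm_rings}(iv). By the proof of (i),
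the image of $U$ lies in $1+J$. This image is isomorphic to $U/(U\cap G_0)$, and $U\cap G_0$ is
central in $U$. Hence $U$ is nilpotent.
\end{proof}

Theorem~\ref{thm_example} shows that for $n\geq2$ the subgroup $U$ cannot be eliminated, even by
admitting representations of all degrees over all commutative rings. It is nevertheless small
enough for the Tits alternative to survive.

\begin{corollary}
Let $R$ be any commutative semiring. Every finitely generated subgroup of $M_n(R)$ either contains
a free group of rank $2$ or has a soluble subgroup of finite index.
\end{corollary}

\begin{proof}
Let $G$ be such a subgroup, and apply the theorem of Tits \cite{Tits} to its image in each of the
finitely many groups $GL_n(F)$ of Theorem~\ref{thm_main}(ii). If one of these images contains a
free group of rank $2$, then so does $G$. Otherwise each has a soluble subgroup of finite index,
and hence so does $G/U$. Since $U$ is nilpotent, the same is true of $G$.
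\end{proof}

\end{document}
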